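\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\hq}{/\!\!/}

\begin{document}

\begin{center}
{\bf\Large Chern--Simons regulators and flat principal bundles\\[2pt]
in the homology of discrete diffeomorphism groups}
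\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
A connected Lie group $G$ acts on itself by left translations, so flat
principal $G$-bundles define cycles of the discrete group of smooth
diffeomorphisms of $G$. Nariman asked whether these cycles are nontrivial.
We answer this question with rational coefficients, for every $G$ and in
every degree: the homology class of such a cycle depends only on the
underlying topological bundle. In particular, it vanishes in positive
degrees if $G$ is compact or complex semisimple. We deduce this from the
theorem that the classifying map of a Lie foliation on a compact manifold
is rationally null-homotopic in Haefliger's space. The proof expresses
that map as an additive function of Chern--Simons and Borel classes.
\end{abstract}

\begin{center}
{\bf MSC 2020}\\
57R32, 57R50, 58D05, 22E41, 20J06, 19F27
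\end{center}

\tableofcontents

\section{Introduction}\label{sec1}

The homology of a diffeomorphism group, taken with the discrete topology,
governs the cobordism of foliated bundles. Secondary characteristic classes
can often show that a given cycle is nonzero. Methods for showing that a
cycle bounds are scarcer, and in class $C^\infty$ they mostly concern low
degrees or abelian cycles. Finite-dimensional Lie groups supply natural
test cases, because their discrete homology is large. It carries the
Chern--Simons and Borel classes, and already $H_2(\SL_2(\C)^\delta;\Q)$ has
uncountable dimension (see \cite{CS,Mil,SW}).

Nariman \cite[\S3]{Nar1} asked whether these cycles remain nontrivial when
a Lie group is embedded in its own diffeomorphism group by translations.
This paper settles the question with rational coefficients.

Let $G$ be a connected Lie group of dimension $n$, and let $\Diff_0(G)$ be
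the identity component of the group of $C^\infty$ diffeomorphisms of the
manifold $G$. A superscript $\delta$ indicates the discrete topology.
Left translation and the identity map of $G$ induce
\[
 \alpha:BG^\delta\longrightarrow B\Diff_0(G)^\delta,
 \qquad
 \eta:BG^\delta\longrightarrow BG .
\]
The homotopy fiber $B\overline G$ of $\eta$ classifies flat $G$-bundles with
a topological trivialization. We write $X_m=B\overline\Gamma_m$ for the
classifying space of smooth Haefliger structures of codimension $m$ with
framed normal bundle, and $X_m^\Q$ for its rationalization. A map to $X_m$ is
\emph{rationally null} if it becomes null-homotopic in $X_m^\Q$.
The actions of $G$ on itself and of $\SL_N(\R)$ on $\R^N$ define maps
\[
 \iota_G:B\overline G\longrightarrow X_n,
 \qquad
 \ell_N:B\overline{\SL_N(\R)}\longrightarrow X_N ;
\]
see Section~\ref{sec22}. The results are as follows.

\begin{thm}[Flat bundles]\label{main1}
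For every connected Lie group $G$, there is a linear map
$s:H_*(BG;\Q)\to H_*(B\Diff_0(G)^\delta;\Q)$ such that
$\alpha_*=s\circ\eta_*$.

In particular, if $G$ is compact or complex semisimple, then
\[
 \alpha_*:H_k(BG^\delta;\Q)\longrightarrow H_k(B\Diff_0(G)^\delta;\Q)
\]
is zero for every $k>0$.
\end{thm}

\begin{thm}[Lie foliations]\label{main2}
Let $G$ be a connected Lie group, let $K$ be a finite complex, and let
$f:K\to B\overline G$ be a map. Then $\iota_G\circ f$ is rationally null.

In particular, the classifying map $M\to X_n$ of a Lie foliation of
codimension $n$ on a compact manifold $M$, with its canonical normal framing,
is rationally null.
\end{thm}

\begin{thm}[Linear case]\label{main3}
Let $N\ge2$, let $K$ be a finite complex, and let
$f:K\to B\overline{\SL_N(\R)}$ be a map. Then $\ell_N\circ f$ becomes
rationally null after the stabilization $X_N\to X_{3N-2}$.
\end{thm}

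\noindent\textbf{Proof strategy.}
Theorem~\ref{main1} follows from Theorem~\ref{main2} and the
Mather--Thurston theorem. For Theorem~\ref{main2}, explicit concordances
remove the radical of $G$ and replace the translation action by the adjoint
representation. They also leave a transverse direction on which the holonomy
is trivial. Using this direction as a parameter, we deform the holonomy
until its matrix entries are real algebraic numbers.

For flat vector bundles with such holonomy, the Chern--Simons and Borel
classes are complete rational invariants. This is a consequence of a theorem
of Borel and Yang \cite{BY}. The rationalized map $\ell_N\circ f$ is
therefore a function $\lambda_N(u)$ of a sequence $u$ of cohomology classes
of $K$, in degrees $3,5,\dots,2N-1$. Block sum of matrices gives
\[
 \lambda_{a+b}(u+v)=\lambda_a(u)\times\lambda_b(v).
\]
Suppose that $u$ has no component above degree $2h-1$. Write $u$ as a finite
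sum of classes pulled back from rational spheres. The displayed formula
moves one summand into a separate block of $2h-2$ coordinates. There it is
null, because $X_{2h-2}$ is $(2h-1)$-connected. The block is then available
for the next summand. Hence $3h-2$ coordinates suffice, whatever the
dimension of $K$.

For the adjoint representation of a simple group, $h$ is the Coxeter number.
The inequality $3h-2\le\dim G$ holds except for the real forms of $A_1$ and
$G_2$. In these two types we find a second representation that defines the
same concordance class but has different regulators. The resulting scaling
invariance forces the class to vanish.

\medskip
\noindent\textbf{Further results and relation to earlier work.}
Section~\ref{sec52} restates Theorem~\ref{main1} in terms of bordism and
cohomology. For solvable $G$, our argument works with integral coefficients.
For general $G$, we make no claim about torsion.

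The closest earlier results are in \cite{Nar1}. For compact and complex
semisimple $G$, Nariman proved the vanishing of $\alpha_*$ in all positive
degrees for homeomorphisms and for $C^1$ diffeomorphisms. In those classes
the framed Haefliger space is contractible. In class $C^\infty$, he obtained
vanishing in degree two for several classes of groups, including $\SU(2)$,
and vanishing for complex semisimple groups in degrees at most one more than
the dimension of the symmetric space. The Haefliger--Thurston conjecture
(see \cite[\S9]{NY}) predicts the vanishing in Theorem~\ref{main1} only in
degrees at most $\dim G$, and we do not use it.

Several elementary steps adapt known ideas. Lemma~\ref{line} is a fiberwise
form of the concordance between foliations defined by closed $1$-forms
\cite{MR}, which is also used in \cite{Nar1}. The observation that a
deformation becomes a concordance in one more codimension underlies the
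rigidity of secondary classes; compare \cite{Hei}. Killing homology by a
scaling symmetry is a familiar device going back to Quillen. The map $s$
comes from constant maps in the Mather--Thurston model, as in the work of
Morita \cite{Mor} and Nariman \cite{Nar2} on powers of the Euler class.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec2} reviews Haefliger structures and attaches them to group
actions. Section~\ref{sec3} constructs the concordances.
Section~\ref{sec4} introduces the regulators and proves
Theorems~\ref{main3} and~\ref{main2}; one homology computation is postponed
to Appendix~\ref{app}. Section~\ref{sec5} proves Theorem~\ref{main1}.

\medskip
\noindent\textbf{Conventions.}
Manifolds, actions and Haefliger structures are of class $C^\infty$.
Diffeomorphism groups carry the compact-open $C^\infty$ topology, with no
condition on supports. We replace spaces by CW models without comment, and
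$[K,Y]$ denotes the set of free homotopy classes.

\section{Framed Haefliger structures and group actions}\label{sec2}

Section~\ref{sec21} collects the two classical theorems on Haefliger's space
that we need. Section~\ref{sec22} defines the class attached to a
$G$-manifold.

\subsection{Review of Haefliger's space and the Mather--Thurston theorem}
\label{sec21}

A Haefliger structure of codimension $m$ on a complex $K$ is given by an open
cover $\{U_a\}$, continuous maps $U_a\to\R^m$, and a cocycle of germs of
diffeomorphisms of $\R^m$ relating these maps. The derivatives of the germs
define its normal bundle. The set $[K,X_m]$ is the set of concordance classes
of such structures with a framing of the normal bundle \cite{Hae}.

\begin{fact}[Haefliger, Mather, Thurston; see \cite{Thu}]\label{conn}
The space $X_m$ is $(m+1)$-connected.
\end{fact}

The product of cocycles gives an associative operation
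\[
 [K,X_a]\times[K,X_b]\longrightarrow[K,X_{a+b}],\qquad (f,g)\mapsto f\times g,
\]
and likewise for the spaces $X_m^\Q$. We write $\one^d$ for the constant class
in codimension $d$, and call $f\times\one^d$ \emph{stabilized} if $d\ge1$.

A stabilized class does not change when its framing is multiplied by a
constant invertible matrix. Indeed, a matrix of positive determinant can be
deformed to the identity, and reflection in the last coordinate is an
automorphism of a stabilized Haefliger structure.

The space $X_m^\Q$ is simply connected, and its homotopy groups are
$\Q$-vector spaces. Obstruction theory therefore gives
\begin{equation}\label{local}
 [B,X_m^\Q]\xright{\ \cong\ }[A,X_m^\Q]
 \quad\text{for every rational homology isomorphism }A\to B.
\end{equation}

Let $M$ be a connected $m$-manifold. Let $\mathcal S(M)$ be the space of
bundle maps from $TM$ to the universal normal bundle over $B\Gamma_m$, and put
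\[
 \mathcal H(M)=\mathcal S(M)\hq\Diff_0(M).
\]
This homotopy quotient classifies $M$-bundles with structure group
$\Diff_0(M)$, together with a Haefliger structure on the total space whose
normal bundle is identified with the vertical tangent bundle. The horizontal
foliation of a flat bundle is such a structure.

\begin{fact}[Mather--Thurston theorem \cite{Thu,Seg,McD}]\label{MT}
Suppose that $M$ is closed, or is the interior of a compact manifold with
boundary. Then the map $B\Diff_0(M)^\delta\to\mathcal H(M)$ is a homology
isomorphism.
\end{fact}

The cited theorem states that the induced map of homotopy fibers over
$B\Diff_0(M)$ is a homology isomorphism. The form above follows by comparing
the Serre spectral sequences.

\subsection{The class of a $G$-manifold}\label{sec22}

We use the model $B\overline G=EG^\delta\times_{G^\delta}G$, which is the total
space of the universal flat $G$-bundle. For connected $K$, a map
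$K\to B\overline G$ is described by a homomorphism $\rho:\pi_1(K)\to G$ and a
continuous $\rho$-equivariant map $D:\widetilde K\to G$. The holonomy and the
developing map of a Lie foliation are an example.

Let $G$ act on an $m$-manifold $M$, and let $e$ be a tangent frame at a point
$x\in M$. The equivariant map $z\mapsto D(z)x$, read in charts of $M$, is a
Haefliger structure on $K$. It is framed by $z\mapsto D(z)e$. The universal
case gives a class
\[
 [M]\in[B\overline G,X_m].
\]
We define $\iota_G=[G]$, for the left translation action, and
$\ell_N=[\R^N]$, for the standard action and the standard frame.
The following properties are immediate from the construction.
\begin{enumerate}[(i)]
\item The class $[M]$ depends only on the component of $e$ in the frame
bundle of $M$.
\item If $M\to M'$ is an equivariant local diffeomorphism, then $[M]=[M']$ for
corresponding frames.
\item We have $[M\times M']=[M]\times[M']$, and a trivial action has the
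constant class.
\item The construction is natural for homomorphisms of Lie groups.
\end{enumerate}
By (i), a stabilized class $[M]$ depends only on the component of $M$
containing $x$. We therefore omit the frame from the notation.

A covering homomorphism $G'\to G$ induces a homotopy equivalence
$B\overline{G'}\to B\overline G$ \cite{Mil}. By (ii), this equivalence
identifies $\iota_{G'}$ with $\iota_G$.

\section{Concordances and linearization of the translation action}\label{sec3}

We first give three ways of changing a Haefliger structure within its
concordance class. We then use them to express $\iota_G$ through linear
representations. All equalities in this section hold before rationalization.

\subsection{Three elementary concordances}\label{sec31}

\begin{lem}[One-dimensional fibers]\label{line}
Let $P\to M$ be a $G$-equivariant principal bundle with structure group $\R$ or
$S^1$. Then $[P]=[M]\times\one^1$.
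\end{lem}

\begin{proof}
Use charts $(x,y)\in\R^m\times\R$ on $P$ in which $x$ is a chart of $M$ and
$\partial_y$ generates the principal action. On a complex $K$ mapping to
$B\overline G$, the structure $[P]$ is given by maps $(x_a,y_a)$ and transition
germs
\[
 (x,y)\longmapsto\bigl(\gamma_{ab}(x),\,y+c_{ab}(x)\bigr),
\]
where $(x_a,\gamma_{ab})$ represents $[M]$.

Choose a compactly supported vector field on $\R$ that vanishes near $0$ and is
positive at $1$. Let $\varphi_t$ be its flow. On $K\times[0,1]$, consider the
maps and the germs
\[
 (z,t)\longmapsto\bigl(x_a(z),\,\varphi_{y_a(z)}(t)\bigr),
 \qquad
 (x,y)\longmapsto\bigl(\gamma_{ab}(x),\,\varphi_{c_{ab}(x)}(y)\bigr).
\]
The group law of the flow shows that they form a Haefliger structure. At $t=0$
it is the stabilization of $[M]$. At $t=1$ it is conjugate to $[P]$ by the open
embedding $y\mapsto\varphi_y(1)$.

Its normal bundle is an extension of the normal bundle of $[M]$ by an oriented
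line bundle. Consider the frames whose last vector is positive in this line and
whose other vectors project to the frame of $[M]$. They form a nonempty convex
set in each fiber. If the base frame of $P$ is of this kind, then so are the
framings at both ends. These framings therefore extend over $K\times[0,1]$.
\end{proof}

\begin{cor}\label{solv}
Let $Q\subset G$ be a closed connected subgroup that is abelian, or simply
connected and solvable. Then $\iota_G=[G/Q]\times\one^{\dim Q}$.
\end{cor}

\begin{proof}
There is a chain of closed connected subgroups
$\{1\}=Q_0\subset\dots\subset Q_d=Q$ in which $Q_j$ is normal of codimension one
in $Q_{j+1}$. Apply Lemma~\ref{line} to each projection $G/Q_j\to G/Q_{j+1}$.
\end{proof}

\begin{lem}[Level sets]\label{level}
Let $q:M\to\R^d$ be a $G$-invariant submersion, and suppose that
$M_0=q^{-1}(0)$ contains the base point $x$. Then $[M]=[M_0]\times\one^d$.
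\end{lem}

\begin{proof}
Choose a section $\sigma$ of $q$ over a ball $B$ around $0$, with
$\sigma(0)=x$. Choose a smooth map $\chi:\R^d\to B$ that is the identity near $0$
and is zero outside a compact set. Then
\[
 M'=\{(p,t)\in M\times\R^d\mid q(p)=\chi(t)\}
\]
is a $G$-manifold. For small $t$, it is identified with an invariant open
neighborhood of $x$ in $M$. For large $t$, it coincides with $M_0\times\R^d$. The
points $(\sigma(\chi(t)),t)$ join these two regions. The claim follows from
(i)--(iii).
\end{proof}

Let $\A\subset\R$ be the field of real algebraic numbers.

\begin{lem}[Algebraic holonomy]\label{deform}
Let $\bG$ be a linear algebraic group over $\Q$, and let $G=\bG(\R)^0$. Let $K$
be a finite connected complex and let $f:K\to B\overline G$ be a map. Then there
is a map $f':K\to B\overline G$ with holonomy in $G\cap\bG(\A)$ such that
\[
 \bigl([M]\times\one^1\bigr)\circ f=\bigl([M]\times\one^1\bigr)\circ f'
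\]
for every $G$-manifold $M$.
\end{lem}

\begin{proof}
Put $\pi=\pi_1(K)$, and describe $f$ by $(\rho,D)$. The set
$\operatorname{Hom}(\pi,\bG(\R))$ is a real algebraic set defined over $\Q$. Each
of its components contains an $\A$-point and is connected by semialgebraic
paths \cite{BCR}. Such a path is analytic away from finitely many points, where
it has Puiseux expansions. It thus becomes smooth after a reparametrization
that is flat at those points.

We obtain a smooth family $\rho_t:\pi\to G$, $t\in\R$, equal to $\rho$ for
$t\le1/3$ and to a homomorphism into $\bG(\A)$ for $t\ge2/3$. By homotopy
invariance of bundles, $D$ extends to a continuous family of
$\rho_t$-equivariant maps $D_t$. Let $f'$ be given by $(\rho_1,D_1)$.

Let $\pi$ act on $M\times\R$ by $\gamma(p,t)=(\rho_t(\gamma)p,t)$. The
equivariant map $(z,t)\mapsto(D_t(z)x,t)$ defines a Haefliger structure on
$K\times[0,1]$. We frame it by $D_t(z)e$ and one further normal vector $v$ with
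$dt(v)=1$. A partition of unity gives such a $v$ that equals $\partial_t$ at
both ends. This is the required concordance.
\end{proof}

\subsection{Linear models for $\iota_G$}\label{sec32}

\begin{prop}\label{linear}
Let $G$ be a nontrivial connected semisimple Lie group with Lie algebra $\g$.
\begin{enumerate}[(i)]
\item There is a $G$-manifold $M$ with $\iota_G=[M]\times\one^1$. Moreover,
$\iota_G=[\g]$ for the adjoint action.
\item If $G=\SL_2(\R)$ and $V=\R^2$ is the standard representation, then
$\iota_G=[V\oplus\R]$.
\item If $G$ is the split linear group of type $G_2$ and $V$ is its
$7$-dimensional representation, then $\iota_G=[V\oplus V]$.
\end{enumerate}
\end{prop}

\begin{proof}
\noindent\textbf{(i)}
Let $Y\in\g$ be regular semisimple, and let $T$ be the identity component of its
centralizer. This is a closed abelian subgroup of dimension $r\ge1$. If $U$ is a
small neighborhood of $Y$ in the Lie algebra of $T$, then
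\[
 G/T\times U\longrightarrow\g,\qquad(gT,Z)\mapsto\Ad_gZ,
\]
is an equivariant local diffeomorphism. Since $\g$ is connected,
Corollary~\ref{solv} gives $[\g]=[G/T]\times\one^r=\iota_G$.

\noindent\textbf{(ii)}
A nonzero vector of $V$ has an open orbit, and its stabilizer is isomorphic to
$\R$. Apply Corollary~\ref{solv}.

\noindent\textbf{(iii)}
The weights of $V$ are $0,\pm e_1,\pm e_2,\pm e_3$, where $e_1+e_2+e_3=0$, and
each has multiplicity one. The roots are $\pm e_a$ and $e_a-e_b$ with $a\ne b$.
Let $v_1,v_2$ be weight vectors of weights $e_1,e_2$.

The annihilator of $(v_1,v_2)$ in $\g$ is normalized by the split Cartan
subalgebra and meets it trivially. It is therefore a sum of root spaces. A root
vector for $\beta$ kills $v_a$ exactly when $e_a+\beta$ is not a weight. The roots
with this property for both $a=1$ and $a=2$ are
\[
 e_1-e_3,\qquad e_2-e_3,\qquad -e_3 .
\]
Thus the identity component $Q$ of the stabilizer is unipotent of dimension $3$,
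and $\dim G/Q=11$.

The group $G$ preserves a nondegenerate symmetric form on $V$. On the open set of
linearly independent pairs in $V\oplus V$, the Gram matrix is an invariant
submersion to $\R^3$. Its zero set $M_0$ has dimension $11$ and contains
$(v_1,v_2)$. Hence the orbit map $G/Q\to M_0$ is a local diffeomorphism.
Lemma~\ref{level} and Corollary~\ref{solv} now give
\[
 [V\oplus V]=[M_0]\times\one^3=[G/Q]\times\one^3=\iota_G .\qedhere
\]
\end{proof}

\section{Regulators and the vanishing of $\iota_G$}\label{sec4}

In Section~\ref{sec41}, we assemble the secondary classes of a flat bundle and of
all its Galois conjugates into a complete rational invariant.
Section~\ref{sec42} studies how $\ell_N$ depends on this invariant.
Theorems~\ref{main3} and~\ref{main2} are proved in Section~\ref{sec43}.

\subsection{Review of Chern--Simons and Borel classes}\label{sec41}

Let $\omega$ be the Maurer--Cartan form of $\SL_N$, and put
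$\theta_i=\Tr(\omega^{2i-1})$ for $i\ge2$. Over $\R$, this closed invariant form
defines a \emph{Chern--Simons class} in $H^{2i-1}(B\overline{\SL_N(\R)};\R)$,
which we also denote by $\theta_i$.

\begin{fact}[see \cite{GHV}]\label{trans}
Let $\rho$ be a representation of a semisimple Lie algebra $\g$. Up to a nonzero
factor depending only on $i$, the form $\rho^*\theta_i$ is the transgression of the
invariant polynomial $\Tr(\rho(Z)^i)$. Transgression annihilates products of
invariants of positive degree. It sends a system of basic invariants to a system
of exterior generators of $H^*(\g)$.
\end{fact}

In particular, $\rho^*\theta_i=0$ unless $i$ is the degree of a basic invariant.
For a complex simple Lie algebra of rank $r$, the largest such degree is the
Coxeter number $h$, and the dimension is $r(h+1)$.

\begin{fact}[see \cite{Bo2,Bur}]\label{vanest}
Let $H$ be a connected complex semisimple group, and regard its Lie algebra
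$\mathfrak h$ as a real Lie algebra. The van Est map
$H^*_{\rm cts}(H;\R)\to H^*(\mathfrak h;\R)$ is injective. Its image is the
exterior algebra on the primitive classes that vanish on a compact real form.
\end{fact}

The \emph{Borel class} $\beta_i\in H^{2i-1}_{\rm cts}(\SL_N(\C);\R)$ is the class
whose van Est image is $\operatorname{Re}\theta_i$ for odd $i$ and
$\operatorname{Im}\theta_i$ for even $i$. Complex conjugation multiplies it by
$(-1)^{i-1}$.

Let $\bG$ be a connected semisimple algebraic group over $\Q$, and let
$G=\bG(\R)^0$. For a subfield $k\subset\A$, put
\[
 F(\bG,k)=E\Delta\times_\Delta G,\qquad \Delta=G\cap\bG(k).
\]
This space maps to $B\overline G$. It classifies trivialized flat bundles with
holonomy in the discrete group $\Delta$. We abbreviate $F(\bG)=F(\bG,\A)$ and
$F_N=F(\SL_N)$.

\begin{defn}\label{reg}
Let $\Sigma$ be the profinite set of field embeddings $\A\to\C$. Let $C_i$ be the
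space of locally constant functions $\phi:\Sigma\to\R$ such that
$\phi(\overline\sigma)=(-1)^{i-1}\phi(\sigma)$. Put
\[
 E_i=C_i\quad(i\text{ odd}),\qquad E_i=\R\oplus C_i\quad(i\text{ even}).
\]
The \emph{regulator} $b_i:H_{2i-1}(F_N;\Q)\to E_i$ has the $C_i$-component
\[
 z\longmapsto\bigl(\sigma\mapsto\langle\sigma^*\beta_i,z\rangle\bigr).
\]
For even $i$, its $\R$-component is $z\mapsto\langle\theta_i,z\rangle$.
\end{defn}

The displayed function is locally constant because every cycle is defined over a
number field. For odd $i$, its value at the inclusion $\A\subset\C$ is
$\langle\theta_i,z\rangle$.

We regard $b_i$ as a cohomology class. For a representation
$\rho:\bG\to\SL_N$ defined over $\Q$, we write $b_i(\rho)$ for its pullback to
$F(\bG)$. Such a representation commutes with every $\sigma$. Hence the
injectivity in Fact~\ref{vanest} gives, for rational numbers $c_j$,
\begin{equation}\label{relation}
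 \sum_j c_j\,\rho_j^*\theta_i=0
 \quad\Longrightarrow\quad
 \sum_j c_j\,b_i(\rho_j)=0 .
\end{equation}
In particular, $b_i$ vanishes on $F_N$ for $i>N$, and it is additive under the
block sum $F_a\times F_b\to F_{a+b}$.

Let $\bG_2$ be the split group of type $G_2$ over $\Q$, and let $V$ be its
$7$-dimensional representation.

\begin{prop}[Completeness of the regulators]\label{complete}
There are $\Q$-subspaces $W_i\subset E_i$, independent of $N$, that contain the
values of $b_i$ and for which the maps
\begin{align*}
 (b_2,\dots,b_N)&:F_N\longrightarrow\prod_{i=2}^N K(W_i,2i-1),\\
 \bigl(b_2(V),b_6(V)\bigr)&:F(\bG_2)\longrightarrow K(W_2,3)\times K(W_6,11)
\end{align*}
are rational homology isomorphisms.
\end{prop}

We derive this from the Borel--Yang theorem in Appendix~\ref{app}.

\subsection{Lemmas on additivity and scaling}\label{sec42}

For a complex $K$, put
\[
 \mathcal A_N(K)=\bigoplus_{i=2}^N H^{2i-1}(K;W_i),
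\]
so that $\mathcal A_N(K)\subset\mathcal A_{N+1}(K)$. Write
$b=(b_2,\dots,b_N)\in\mathcal A_N(F_N)$. In the rest of this section, classes of
Haefliger structures are taken in the spaces $X_m^\Q$.

\begin{lem}[Additivity]\label{add}
There are maps $\lambda_N:\mathcal A_N(K)\to[K,X_N^\Q]$, natural in $K$, with the
following properties.
\begin{enumerate}[(i)]
\item For every $f:K\to F_N$, we have $\ell_N\circ f=\lambda_N(f^*b)$.
\item For $u\in\mathcal A_a(K)$ and $v\in\mathcal A_c(K)$, we have
$\lambda_{a+c}(u+v)=\lambda_a(u)\times\lambda_c(v)$.
\item We have $\lambda_N(0)=\one^N$.
\end{enumerate}
\end{lem}

\begin{proof}
The functor $\mathcal A_N$ is represented by
$Z_N=\prod_{i=2}^NK(W_i,2i-1)$. By Proposition~\ref{complete} and~\eqref{local},
the restriction of $\ell_N$ to $F_N$ factors through a unique homotopy class
$Z_N\to X_N^\Q$. Composition with this class defines $\lambda_N$, and (i) and
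(iii) follow.

It suffices to check (ii) for the universal classes on $Z_a\times Z_c$.
By~\eqref{local}, we may check it after pulling back to $F_a\times F_c$. There
$u+v$ is the regulator of the block sum, and the assertion becomes
$[\R^a\oplus\R^c]=[\R^a]\times[\R^c]$.
\end{proof}

The next lemma is the central step. Its bound does not depend on the dimension
of $K$.

\begin{lem}[Removing one summand at a time]\label{recycle}
Let $K$ be a finite complex, let $h\ge2$, and let $m\ge3h-2$. Then
$\lambda_m(u)=\one^m$ for every $u\in\mathcal A_h(K)$.
\end{lem}

\begin{proof}
Put $c=m-h$, so that $c\ge2h-2\ge h$. Since $K$ is finite, $u$ is a finite sum of
classes
\[
 v=\xi\otimes w,\qquad \xi\in H^{2i-1}(K;\Q),\quad w\in W_i,\quad 2\le i\le h .
\]
For such a class, $\lambda_c(v)$ is the pullback along $\xi$ of a map
$K(\Q,2i-1)\to X_c^\Q$. The standard map $S^{2i-1}\to K(\Q,2i-1)$ is a rational
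homology isomorphism. Moreover, $\pi_{2i-1}(X_c)=0$ by Fact~\ref{conn}, because
$2i-1\le c+1$. Thus~\eqref{local} gives $\lambda_c(v)=\one^c$.

For any $u'\in\mathcal A_h(K)$, Lemma~\ref{add} now yields
\[
 \lambda_m(u'+v)=\lambda_h(u')\times\lambda_c(v)
 =\lambda_h(u')\times\lambda_c(0)=\lambda_m(u').
\]
Induction on the number of summands gives $\lambda_m(u)=\lambda_m(0)$.
\end{proof}

For the types $A_1$ and $G_2$, this bound is $4$ and $16$, whereas the dimensions
are $3$ and $14$. The following lemma closes both gaps.

\begin{lem}[Scaling]\label{scale}
Let $K$ be a complex.
\begin{enumerate}[(i)]
\item We have $\lambda_3(u)=\one^3$ for every $u\in H^3(K;W_2)$.
\item We have $\lambda_{14}(u)=\one^{14}$ for every
$u\in H^3(K;W_2)\oplus H^{11}(K;W_6)$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the following observation. Let $a$ be a self-map of a connected complex
$Z$ such that $a_*-1$ is invertible on $\widetilde H_*(Z;\Q)$. Then every map
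$g:Z\to X_m^\Q$ with $g\circ a\simeq g$ is null-homotopic. Indeed, $g$ extends
over the mapping torus of $a$. By the Wang sequence, the projection of the
mapping torus to $S^1$ is a rational homology isomorphism. By~\eqref{local}, the
extension factors through $S^1$, so $g$ is null-homotopic.

\noindent\textbf{(i)}
For the standard representation $V$ of $\SL_2$, Proposition~\ref{linear} gives
$[V\oplus\R]=[\g]$. We have $\Tr_\g(Y^2)=4\Tr_V(Y^2)$. By Fact~\ref{trans}
and~\eqref{relation}, it follows that $b_2(\Ad)=4b_2$ and $b_3(\Ad)=0$. Hence
$\lambda_3(b_2)=\lambda_3(4b_2)$ on $F_2$. By Proposition~\ref{complete}
and~\eqref{local}, the same equality holds for the universal class on
$Z=K(W_2,3)$. Multiplication by $4$ acts on $H_{3r}(Z;\Q)=\bigwedge^rW_2$ by
$4^r$, so the observation applies.

\noindent\textbf{(ii)}
For $\bG_2$, Proposition~\ref{linear} gives $[V\oplus V]=[\g]$. In the notation
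of its proof, for even $i$ we have
\[
 \Tr_V(Y^i)=2\sum_a e_a^i,\qquad
 \Tr_\g(Y^i)=2\sum_a e_a^i+2\sum_{a<c}(e_a-e_c)^i
\]
on the Cartan subalgebra. The relation $e_1+e_2+e_3=0$ gives
$\Tr_\g(Y^2)=4\Tr_V(Y^2)$.

To compare the invariants of degree $6$, take $(e_1,e_2,e_3)=(1,\zeta,\zeta^2)$,
where $\zeta$ is a primitive cube root of unity. At this point the quadratic
invariant vanishes and $\Tr_V(Y^6)=6$. Since $(1-\zeta)^6=-27$, we also have
$\Tr_\g(Y^6)=6-162=-156$. The basic degrees of $G_2$ are $2$ and $6$. Thus
$\Tr_V(Y^2)$ and $\Tr_V(Y^6)$ are basic invariants, and
\[
 \Tr_\g(Y^6)\equiv-26\,\Tr_V(Y^6)\quad\text{modulo }\bigl(\Tr_V(Y^2)\bigr)^3 .
\]
Consequently $b_2(\Ad)=4b_2(V)$ and $b_6(\Ad)=-26\,b_6(V)$, and all other
regulators vanish on $F(\bG_2)$. As in (i), we obtain
\[
 \lambda_{14}(2z_2+2z_6)=\lambda_{14}(4z_2-26z_6)
\]
for the universal classes $z_2,z_6$ on $Z=K(W_2,3)\times K(W_6,11)$.

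The left side is therefore invariant under the self-map of $Z$ that multiplies
the two factors by $2$ and $-13$. This map acts on
$\bigwedge^rW_2\otimes\bigwedge^tW_6$ by $2^r(-13)^t$, which equals $1$ only if
$r=t=0$. By the observation, $\lambda_{14}(2z_2+2z_6)$ is null-homotopic. Since
multiplication by $2$ is a self-equivalence of $Z$, this proves (ii).
\end{proof}

\subsection{Proofs of Theorems~\ref{main3} and~\ref{main2}}\label{sec43}

In both proofs, we may assume that $K$ is connected.

\begin{proof}[Proof of Theorem~\ref{main3}]
The class $\ell_N\times\one^{2N-2}$ is stabilized. By Lemma~\ref{deform}, we may
therefore assume that $f$ factors through $F_N$. Lemmas~\ref{add}
and~\ref{recycle} then give
\[
 (\ell_N\circ f)\times\one^{2N-2}=\lambda_{3N-2}(f^*b)=\one^{3N-2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
The assertion depends only on the Lie algebra $\g$, so we first take $G$ simply
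connected. Its radical $R$ is closed and simply connected, and $G/R$ is a product
$S_1\times\dots\times S_p$ of groups with simple Lie algebras. By
Corollary~\ref{solv}, the class $\iota_G$ is the product of $\one^{\dim R}$ and the
pullbacks of the classes $\iota_{S_j}$. It thus suffices to treat the case where
$\g$ is simple.

The Lie algebra $\g$ has a basis with rational structure constants \cite{Bo1}.
Let $\bG$ be the corresponding adjoint group over $\Q$, and replace $G$ by
$\bG(\R)^0$. By Proposition~\ref{linear}(i) and Lemma~\ref{deform}, we may assume
that $f$ factors through $F(\bG)$. Then
\[
 \iota_G\circ f=[\g]\circ f=\lambda_n(u),
 \qquad
 u=\bigl(f^*b_i(\Ad)\bigr)_{2\le i\le n}.
\]

The complexification of $\g$ is either simple or a sum of two isomorphic simple
Lie algebras. Let $r$ and $h$ be the rank and the Coxeter number of a simple
summand. Then $n=r(h+1)$ in the first case and $n=2r(h+1)$ in the second. By
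Fact~\ref{trans} and~\eqref{relation}, the class $u_i$ vanishes unless $i$ is a
basic degree. In particular, $u\in\mathcal A_h(K)$.

If $r\ge3$, then $n\ge3h+3$, and Lemma~\ref{recycle} applies. The remaining types
are listed in Table~\ref{tab}.

\begin{table}[htbp]
\centering
\begin{tabular}{lcccc}
\hline
Type & Basic degrees & $3h-2$ & $n$, real forms & $n$, complex group\\
\hline
$A_1$ & $2$    & $4$  & $3$  & $6$\\
$A_2$ & $2,3$  & $7$  & $8$  & $16$\\
$B_2$ & $2,4$  & $10$ & $10$ & $20$\\
$G_2$ & $2,6$  & $16$ & $14$ & $28$\\
\hline
\end{tabular}
\caption{Simple Lie algebras with $r\le2$.}\label{tab}
\end{table}

The table shows that $n\ge3h-2$ except for the real forms of $A_1$ and $G_2$. For
these, $u$ lies in $H^3(K;W_2)$ and in $H^3(K;W_2)\oplus H^{11}(K;W_6)$,
respectively. Lemma~\ref{scale} applies to every such class, so it covers the
compact forms as well as the split ones. In every case $\lambda_n(u)=\one^n$.
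\end{proof}

\section{Applications to flat bundles}\label{sec5}

We now apply Theorem~\ref{main2} to the total space of a flat principal bundle.
This proves Theorem~\ref{main1}, whose geometric consequences are given in
Section~\ref{sec52}.

\subsection{Proof of Theorem~\ref{main1}}\label{sec51}

Let $G$ act on mapping spaces by left translation of the source, and put
\[
 \mathcal P=\Map(G,X_n)\hq G,
 \qquad
 \mathcal P'=\Map(G,X_n^\Q)\hq G .
\]
A map $K\to\mathcal P$ amounts to a principal $G$-bundle $P\to K$ together with a
map $P\to X_n$, and similarly for $\mathcal P'$. The constant map to a base point
of $X_n$ defines a section $c:BG\to\mathcal P$. The universal flat bundle
$B\overline G\to BG^\delta$, together with $\iota_G$, defines a map
$j:BG^\delta\to\mathcal P$ over $BG$.

\begin{lem}\label{section}
On rational homology, $j_*=c_*\circ\eta_*$.
\end{lem}

\begin{proof}
The group $G$ has the homotopy type of a finite complex of dimension at most $n$.
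By Fact~\ref{conn}, the space $\Map(G,X_n)$ is simply connected. The map
$\Map(G,X_n)\to\Map(G,X_n^\Q)$ is its rationalization
\cite[Chapter~II, \S3]{HMR}. Hence $\mathcal P\to\mathcal P'$ is a rational
homology isomorphism.

Every homology class of $BG^\delta$ is carried by a finite subcomplex $K$. The
total space $P\subset B\overline G$ over $K$ has the homotopy type of a finite
complex. By Theorem~\ref{main2}, the restriction of $\iota_G$ to $P$ is rationally
null. This says that the restrictions of $j$ and $c\circ\eta$ to $K$ become
homotopic in $\mathcal P'$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
The left-invariant vector fields trivialize the vertical tangent bundle of every
principal $G$-bundle. A framed Haefliger structure of codimension $n$ on the total
space thus has its normal bundle identified with the vertical tangent bundle. This
defines a map $\kappa:\mathcal P\to\mathcal H(G)$.

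The manifold $G$ is the product of a closed manifold and a Euclidean space. By
Fact~\ref{MT}, the map $\mu:B\Diff_0(G)^\delta\to\mathcal H(G)$ is a homology
isomorphism. Since $\iota_G$ classifies the horizontal foliation with its
left-invariant normal framing, we have $\mu\circ\alpha\simeq\kappa\circ j$. Set
\[
 s=\mu_*^{-1}\circ\kappa_*\circ c_* .
\]
Lemma~\ref{section} gives $\alpha_*=s\circ\eta_*$.

If $G$ is compact or complex semisimple, then $\eta_*$ is zero on rational homology
in positive degrees, by Chern--Weil theory; see \cite{Mil}. This proves the last
assertion.
\end{proof}

\subsection{Bordism consequences and a question}\label{sec52}

\begin{cor}\label{bordism}
Let $G$ be a connected Lie group. Suppose that two flat principal $G$-bundles over
closed oriented manifolds are cobordant as principal $G$-bundles. Then, for some
$d\ge1$, the disjoint unions of $d$ copies of each are cobordant as flat
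$\Diff_0(G)$-bundles.

If $G$ is compact or complex semisimple, then every flat $G$-bundle over an
oriented boundary has a positive multiple that bounds a flat $\Diff_0(G)$-bundle.
\end{cor}

\begin{proof}
There is a natural isomorphism
$\Omega^{\rm SO}_*(Y)\otimes\Q\cong H_*(Y;\Q)\otimes\Omega^{\rm SO}_*$. Both
statements therefore follow from Theorem~\ref{main1}.
\end{proof}

Dualizing Theorem~\ref{main1} gives the following.

\begin{cor}\label{cohom}
If a class in $H^*(BG^\delta;\R)$ extends to $B\Diff_0(G)^\delta$, then it is the
pullback of a class in $H^*(BG;\R)$.
\end{cor}

For example, no nonzero class of positive degree in $H^*(\SL_2(\C)^\delta;\R)$
extends to the diffeomorphism group of $\SL_2(\C)$, even as a discontinuous
cocycle. This includes all nonzero products of Galois conjugates of the volume
class. The analogous statement for homogeneous spaces is false: the Godbillon--Vey
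class shows that $[\R P^1]$ is not rationally null for $G=\SL_2(\R)$.

If $G$ is solvable, then $\iota_G$ is null-homotopic by Corollary~\ref{solv},
applied to the universal cover. Theorem~\ref{main1} then holds with integral
coefficients. For semisimple groups, our proof passes through
Proposition~\ref{complete}, which gives no information on torsion. We leave the
following open.

\medskip\noindent
\textbf{Question.}
Is $\iota_G$ null-homotopic, without rationalization, for every connected Lie group
$G$?

\appendix
\section{Proof of Proposition~\ref{complete}}\label{app}

The arithmetic input is the following theorem.

\begin{fact}[Borel--Yang \cite{BY}]\label{BY}
Let $\bG$ be a connected, simply connected, absolutely almost simple algebraic
group over a number field $k$. Then restriction is an isomorphism
\[
 H^*_{\rm cts}\bigl(\bG(k\otimes_\Q\R);\R\bigr)
 \xrightarrow{\ \cong\ }
 H^*\bigl(B\bG(k)^\delta;\R\bigr).
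\]
\end{fact}

We treat the two cases of the proposition together. Let $(\bG,\rho,I)$ be
$\SL_N$ with its standard representation and $I=\{2,\dots,N\}$, or $\bG_2$ with
$\rho=V$ and $I=\{2,6\}$. In both cases, the polynomials $\Tr(\rho(Y)^i)$ with
$i\in I$ are basic invariants. For $\bG_2$, this is the elementary computation in
the proof of Lemma~\ref{scale}(ii). Omitting $\rho^*$ from the notation, we obtain
from Facts~\ref{trans} and~\ref{vanest} that
\[
 H^*(\g)=\textstyle\bigwedge(\theta_i\mid i\in I),
 \qquad
 H^*_{\rm cts}(\bG(\C);\R)=\bigwedge(\beta_i\mid i\in I).
\]
We place $E_i$ in degree $2i-1$ and put $E_I=\bigoplus_{i\in I}E_i$.

\begin{proof}[Proof of Proposition~\ref{complete}]
\noindent\textbf{Step 1: a fixed number field.}
Let $k\subset\A$ be a number field, and let $v_0$ be the real place given by the
inclusion. For each infinite place $v$, put $G_v=\bG(k_v)$, and let $K_v$ be a
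maximal compact subgroup. These groups are connected. The space $F(\bG,k)$ is
equivalent to the homotopy quotient by $\bG(k)$ of
\[
 G_{v_0}\times\prod_{v\ne v_0}G_v/K_v .
\]
The forms on this manifold that are invariant under $\prod_vG_v$ give an algebra map
\begin{equation}\label{kunneth}
 H^*(\g)\otimes\bigotimes_{v\ne v_0}H^*_{\rm cts}(G_v;\R)
 \longrightarrow H^*(F(\bG,k);\R).
\end{equation}
The homotopy quotient is a principal $K_{v_0}$-bundle over a model of
$B\bG(k)^\delta$. Filtering by horizontal degree gives a map from the
Hochschild--Serre spectral sequence of the invariant forms to the Serre spectral
sequence of this bundle. On the second page, it is the isomorphism of
Fact~\ref{BY} tensored with the identity of $H^*(K_{v_0};\R)$.
Hence~\eqref{kunneth} is an isomorphism.

Let $E_I(k)\subset E_I$ be the finite-dimensional subspace in which all functions
on $\Sigma$ depend only on $\sigma|_k$. The regulators on $F(\bG,k)$ take values in
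$E_I(k)$. Their coordinates are the following classes, with $i\in I$:
\begin{itemize}
\item the classes $\theta_i$ at $v_0$;
\item the classes $\beta_i$ at each complex place;
\item the classes $\beta_i$ with $i$ odd, at each real place $v\ne v_0$.
\end{itemize}
The classes in the last item have van Est images $\theta_i$, so they generate an
exterior subalgebra of $H^*_{\rm cts}(G_v;\R)$. By~\eqref{kunneth}, the listed
classes freely generate an exterior subalgebra
\[
 \mathcal R(k)\cong\textstyle\bigwedge E_I(k)^*
 \quad\text{of}\quad H^*(F(\bG,k);\R).
\]
Dually, there is a surjection
\[
 \Phi_k:H_*(F(\bG,k);\R)\longrightarrow\textstyle\bigwedge_\R E_I(k),
\]
whose kernel is the annihilator of $\mathcal R(k)$. These maps are compatible with
extensions of $k$, and their components in $E_i$ are the regulators.

\smallskip\noindent\textbf{Step 2: passage to $\A$.}
Choose $a\in k$ that is positive at $v_0$ and negative at every other real place.
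Put $k'=k(\sqrt a)\subset\A$. Every real place of $k'$ lies over $v_0$.

Consider the factors of~\eqref{kunneth} for $k'$, and restrict them to $F(\bG,k)$.
The factor $H^*(\g)$ restricts to $H^*(\g)$. A class at any other real place
restricts to a continuous class of $G_{v_0}$, and its pullback to $F(\bG,k)$ is its
van Est image in $H^*(\g)$. A generator $\beta_i$ at a complex place restricts to a
class $\sigma^*\beta_i$, which is zero or is, up to sign, one of the coordinates
listed above. Thus the whole cohomology of $F(\bG,k')$ restricts into
$\mathcal R(k)$.

It follows that $\ker\Phi_k$ maps to zero in $H_*(F(\bG,k');\R)$. Taking the direct
limit over $k$ gives an isomorphism of coalgebras
\begin{equation}\label{phi}
 \Phi:H_*(F(\bG);\R)\xrightarrow{\ \cong\ }\textstyle\bigwedge_\R E_I .
\end{equation}

\smallskip\noindent\textbf{Step 3: the rational structure.}
Put $F_\infty=\bigcup_NF_N$ and $E=\bigoplus_{i\ge2}E_i$. By~\eqref{phi}, the
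homology of each $F_N$ injects into $H_*(F_\infty;\R)\cong\bigwedge_\R E$. Let $P_i$
be the space of primitive elements of $H_{2i-1}(F_\infty;\Q)$. The primitive
elements of $\bigwedge_\R E$ form the subspace $E$, and taking primitives commutes
with extension of scalars. Hence $W_i=b_i(P_i)$ satisfies
\[
 W_i\otimes_\Q\R\xrightarrow{\ \cong\ }E_i .
\]

Since the regulators are additive, $\Phi$ carries block sums of homology classes to
exterior products. Block sums of rational primitive classes therefore span
$\widetilde H_*(F_\infty;\R)$ over $\R$, and hence span
$\widetilde H_*(F_\infty;\Q)$ over $\Q$. The regulator $b_i$ vanishes on block sums
of two or more classes of positive degree. Thus all values of $b_i$ on rational
homology lie in $W_i$.

The regulators consequently define a map
\[
 F(\bG)\longrightarrow\prod_{i\in I}K(W_i,2i-1).
\]
The rational homology of its target is $\bigwedge_\Q\bigl(\bigoplus_{i\in I}W_i\bigr)$.
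After tensoring with $\R$, the induced map on homology is the
isomorphism~\eqref{phi}. It is therefore an isomorphism over $\Q$.
\end{proof}

\end{document}
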